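\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\def\rr{\mathbb{R}}\def\rn{\mathbb{R}^n}\def\zz{\mathbb{Z}}\def\nn{\mathbb{N}}
\def\ee{\mathbb{E}}\def\cq{\mathcal{Q}}\def\ct{\mathcal{T}}\def\cs{\mathcal{S}}
\def\cn{\mathcal{N}}\def\cp{\mathcal{P}}\def\cf{\mathcal{F}}
\def\fz{\infty}\def\ls{\lesssim}\def\gs{\gtrsim}\def\one{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Pointwise Multipliers for Besov Spaces $B^{s,b}_{p,q}(\rn)$\\ in the Whole Banach Range
\footnotetext{\hspace{-0.35cm}2020 {\it Mathematics Subject Classification}. Primary 46E35; Secondary 42B35.
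\endgraf {\it Key words and phrases.} pointwise multiplier, Besov space, logarithmic smoothness, paraproduct, Carleson condition, factorization.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad We characterize the pointwise multipliers of the Besov space $B^{s,b}_{p,q}(\rn)$, with classical smoothness $s$ and logarithmic smoothness $b$, for all $s,b\in\rr$ and all $p,q\in[1,\fz]$. The description consists of conditions of Carleson type for the densities $|S_kf|^p$, where $S_kf$ are the Littlewood--Paley pieces of the multiplier. The case $s=0$, $q=\fz$, $p\in(1,\fz)$ solves a problem left open by Li, Sickel, Yang, and Yuan. It involves a new condition on the wavelet coefficients of $|S_kf|^p$, which cannot be omitted in general. As an application, we determine all parameters in this range for which the characteristic function of a half-space is a multiplier.}
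\end{minipage}
\end{center}

\section{Introduction}

The problem of describing the pointwise multipliers of Besov spaces goes back to Peetre \cite[p.\,151]{Pe76}. So far it has been solved in particular ranges of the parameters. Maz'ya and Shaposhnikova \cite{MS09} and Sickel \cite{Si99} treated $B^s_{p,p}(\rn)$ with positive smoothness. Netrusov \cite{Ne92} dealt with $p\le1$ and $q\in\{p,\fz\}$, and Nguyen and Sickel \cite{NS18} with all spaces for which $s>n/p$. Later Y.~Li, Sickel, Yang, and Yuan \cite{LSYY24} settled $B^s_{1,\fz}(\rn)$ for $s\ne0$ and $B^s_{\fz,1}(\rn)$ for $s\le0$, and proved the duality principle for multiplier spaces. We know of no earlier characterization for $p\in(1,\fz)$, $q\neq p$, and $0\le s<n/p$.

Smoothness zero is especially delicate, because two paraproducts matter at once and cancellation between different scales cannot be ignored. Koch and Sickel \cite{KS02} described the multipliers of $B^0_{\fz,1}(\rn)$ and $B^0_{\fz,\fz}(\rn)$. Our starting point is the article \cite{LSYY22} of Z.~Li, Sickel, Yang, and Yuan, who characterized $M(B^{0,b}_{p,\fz}(\rn))$ for $p\in\{1,\fz\}$. For $p\in(1,\fz)$ they obtained sufficient conditions and different necessary conditions, and left the characterization open. They also left the case $q<\fz$ for future work.

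In this article we characterize $M(B^{s,b}_{p,q}(\rn))$ for all $s,b\in\rr$ and $p,q\in[1,\fz]$; see Theorem \ref{main}. The conditions are tests over cubes. When $p\ne q$, they are optimized over auxiliary numerical sequences indexed by the scale. Theorem \ref{qinf} gives their explicit form in the open case of \cite{LSYY22}. We do not treat the quasi-Banach range $\min\{p,q\}<1$.

The proof has three steps. First, we show that a multiplier controls each paraproduct separately, even in a maximal form. Second, we extend this estimate to $\ell^p$-valued sequences, which allows us to replace the exponent $q$ by weights. Third, we solve the resulting two-weight problem.

Several of the tools are borrowed. The first step uses a decomposition by level sets in the spirit of Maz'ya's truncation method. The second uses the factorization method of Maurey \cite{Ma74} and Rubio de Francia \cite[Chapter VI]{GR85}, and a pathwise inequality of the kind studied in \cite{BS15}. In the third step, the testing conditions are of Kerman--Sawyer type \cite{KeSa}, and the splitting into a square function and a positive operator follows an idea of Nazarov, Treil, and Volberg \cite{NTV}.

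Section \ref{s2} contains notation and standard facts. The results are stated in Section \ref{s3} and proved in Section \ref{s4}. Numbered references to \cite{LSYY22} are to its arXiv version.

\section{Preliminaries}\label{s2}

\subsection{Notation and Concepts}

We write $\zz_+:=\nn\cup\{0\}$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\rn)}$. The conjugate index of $p$ is $p'$, and $\fint_Q$ is the average over $Q$. The constants in $\ls$, $\gs$, and $\sim$ depend only on $n,s,b,p,q$ and on fixed auxiliary functions. Numerical sequences are indexed by $\zz_+$ and are multiplied and divided termwise. For $r\in[1,\fz)$, let $\Lambda_r$ be the set of all positive sequences $\lambda$ with $\|\lambda\|_{\ell^r}\le1$.

Let $\cq_j:=\{2^{-j}(e+[0,1)^n):\ e\in\zz^n\}$ and $\cq:=\bigcup_{j\ge0}\cq_j$. A \emph{lattice} is a family $\ct=z+m\cq$ with $z\in\zz^n$ and $m\in\nn$, and $\ct_j:=z+m\cq_j$. A cube $Q\in\ct_j$ has \emph{level} $j_Q:=j$ and lower left corner $x_Q$, and it is a union of cubes of $\cq_j$. The cube of $\ct_j$ containing $x$ is denoted by $Q_j(x)$. If $m$ is odd, then $2^j$ is invertible modulo $m$, and hence
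\begin{equation}\label{split}
\{2^{-j}(e+[0,m)^n):\ j\in\zz_+,\ e\in\zz^n\}=\bigsqcup_{z\in\{0,\ldots,m-1\}^n}(z+m\cq).
\end{equation}
For $m=3$ this is the three lattice trick of \cite{LN19}.

\subsection{Besov Spaces with Logarithmic Smoothness}

Fix a radial $\phi_0\in\cs(\rn)$ with $0\le\phi_0\le1$, $\phi_0(\xi)=1$ for $|\xi|\le1$, and $\phi_0(\xi)=0$ for $|\xi|\ge3/2$. For $k\in\nn$ let $\phi_k:=\phi_0(2^{-k}\cdot)-\phi_0(2^{-k+1}\cdot)$. Put $S_kf:=\cf^{-1}(\phi_k\cf f)=:\varphi_k*f$ and $S^k:=\sum_{j=0}^kS_j$. Both operators are zero for $k<0$.

Throughout, $s,b\in\rr$, $p,q\in[1,\fz]$, and
\[
w_k:=2^{ks}(1+k)^b,\qquad \rho:=\min\{p,2\},\qquad
\|\{F_k\}\|_w:=\big\|\{w_k\|F_k\|_p\}_k\big\|_{\ell^q}.
\]
The space $B:=B^{s,b}_{p,q}(\rn)$ consists of all $g\in\cs'(\rn)$ with $\|g\|_B:=\|\{S_kg\}\|_w<\fz$. We write $B^\sharp:=B^{-s,-b}_{p',q'}(\rn)$. In general, $\sharp$ marks a quantity formed with the parameters $(-s,-b,p',q')$.

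The following facts are standard; for (b) and (c) see \cite[Lemmas 2.3 and 2.5]{LSYY22}.
\begin{itemize}
\item[(a)] (Young's inequality.) The norm $\|wx\|_{\ell^q}$ of a sequence $x$ controls the same norm of $\{\sum_j2^{-\delta|j-k|}x_j\}_k$ if $\delta>|s|$, of $\{\sum_{j\ge k}x_j\}_k$ if $s>0$, and of $\{\sum_{j\le k}x_j\}_k$ if $s<0$.
\item[(b)] If $F_k$ has its spectrum in $\{2^{k-3}\le|\xi|\le2^{k+1}\}$ and $\|\{F_k\}\|_w<\fz$, then $\sum_kF_k$ converges in $\cs'(\rn)$ and $\|\sum_kF_k\|_B\ls\|\{F_k\}\|_w$.
\item[(c)] One has $\|\sum_{Q\in\cq_j}(\sup_Q|S_jg|)\one_Q\|_p\ls\|S_jg\|_p$.
\item[(d)] For $U,h\in L^2(\rn)$ one has $|\int Uh|\ls\|U\|_B\|h\|_{B^\sharp}$. For $U\in\cs'(\rn)$ one has
\[
\|U\|_B\ls\sup\{|U(h)|:\ h\in\cs(\rn),\ \|h\|_{B^\sharp}\le1\}.
\]
The second inequality follows by testing with finite sums $h=\sum_kS_kh_k$, where $h_k\in C_{\rm c}^\fz(\rn)$.
\end{itemize}

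\subsubsection*{Atoms and wavelets}

A family $\{\theta_Q\}_{Q\in\ct}$ of real $C^1$ functions is a family of \emph{atoms} if $\theta_Q$ vanishes outside a fixed dilate of $Q$, $|\theta_Q|+2^{-j_Q}|\nabla\theta_Q|\ls1$, and $\int\theta_Q=0$ whenever $j_Q\ge1$. Given coefficients $a=\{a_Q\}_{Q\in\ct}$, we put
\begin{gather*}
a_j:=\sum_{Q\in\ct_j}a_Q\one_Q,\qquad \|a\|:=\|\{a_j\}\|_w,\qquad
H_k:=\sum_{j<k}|a_j|,\qquad G_k:=\Big(\sum_{j<k}|a_j|^\rho\Big)^{1/\rho},\\
g_j:=\sum_{Q\in\ct_j}a_Q\theta_Q,\qquad X_k:=\sum_{j<k}g_j,\qquad X_k^*:=\max_{l\le k}|X_l|.
\end{gather*}
Unless stated otherwise, $a$ is real and finitely supported. Smoothness and cancellation give
\begin{equation}\label{atom}
\|\nabla g_j\|_p\ls2^j\|a_j\|_p,\qquad \|S_kg_j\|_p\ls2^{-|j-k|}\|a_j\|_p .
\end{equation}
In particular, $\|\sum_jg_j\|_B\ls\|a\|$ when $s=0$.

Let $\psi^0,\psi^1\in C^2(\rr)$ be a real Daubechies scaling function and its wavelet, translated so that both are supported in $[0,m]$ with $m$ odd. For $z\in\{0,\ldots,m-1\}^n$ and $\iota\in\{0,1\}^n$, let $\ct:=z+m\cq$ and
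\[
\psi_Q(x):=\prod_{i=1}^n\psi^{\iota_i}\big(2^{j_Q}(x-x_Q)_i\big),\qquad Q\in\ct,
\]
except that $\psi_Q:=0$ if $\iota=\mathbf 0$ and $j_Q\ge1$. We call each of these $(2m)^n$ pairs $(\ct,\psi)$ a \emph{wavelet system}. The $\psi_Q$ are atoms vanishing outside $Q$. By \eqref{split}, the systems together form the usual wavelet basis, normalized in $L^\fz(\rn)$.

If $s=0$, then every $g\in B$ is the sum, over all wavelet systems, of series $\sum_jg_j$ converging in $\cs'(\rn)$. Their complex coefficients satisfy
\begin{equation}\label{wav}
\|a\|\ls\|g\|_B.
\end{equation}
Indeed, the wavelet characterization of $B^t_{p,q}(\rn)$ for $|t|<1$ \cite[Theorem 1.20]{Tr08} gives the expansion. Applied to $S_kg$ with $t=\pm1/2$, it also gives $\|a_j\|_p\ls\sum_k2^{-|j-k|/2}\|S_kg\|_p$.

\subsection{The Multiplier Space $M(B^{s,b}_{p,q}(\rn))$}

As in \cite{LSYY22}, the product of two distributions is $fg:=\lim_{j\to\fz}(S^jf)S^jg$, provided the limit exists in $\cs'(\rn)$. The space $M(B)$ consists of all $f$ such that $fg$ exists and belongs to $B$ for every $g\in B$. It carries the operator norm. By \cite[Lemma 2.7]{LSYY22}, this norm is finite and $\|f\|_\fz\ls\|f\|_{M(B)}$.

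For $f\in L^\fz(\rn)$ and $g\in L^1(\rn)$, the above product is the pointwise one. Define
\[
\|f\|_*:=\|f\|_\fz+\sup\Big\{\Big|\int fgh\Big|:\ g,h\in L^1(\rn)\cap L^\fz(\rn),\ \|g\|_B\le1,\ \|h\|_{B^\sharp}\le1\Big\}.
\]
This quantity is symmetric in $B$ and $B^\sharp$. By (d),
\begin{equation}\label{star}
\|f\|_*\ls\|f\|_{M(B)},\qquad\text{and}\qquad \|fg\|_B\ls\|f\|_*\|g\|_B\ \text{ for }g\in B\cap L^1(\rn)\cap L^\fz(\rn).
\end{equation}

\section{Pointwise Multiplier Space of $B^{s,b}_{p,q}(\rn)$}\label{s3}

We first state the general characterization, then specialize it to $B^{0,b}_{p,\fz}(\rn)$, and finally discuss two examples.

\subsection{The General Characterization}

Let $f\in L^\fz(\rn)$ and $p<\fz$. Let $u$ be a positive and $v$ a nonnegative sequence. For a cube $Q$ of a lattice $\ct$, put
\[
\sigma_Q:=u_{j_Q}^p|Q|,\qquad
\mu_Q:=\sum_{k>j_Q}v_k^p\int_Q|S_kf|^p,\qquad
\nu_Q:=\Big|\sum_{k>j_Q}v_k^p\int_Q|S_kf|^p\psi_Q\Big|,
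\]
where $\nu_Q$ refers to a wavelet system $(\ct,\psi)$. For nonnegative numbers $t=\{t_Q\}_{Q\in\ct}$ and $\tau\in(1,\fz)$, define the Carleson constants
\[
K_\tau(t;\ct):=\sup_{P\in\ct}\Big[\frac1{\mu_P}\sum_{Q\in\ct,\,Q\subset P}\sigma_Q^{1-\tau'}t_Q^{\tau'}\Big]^{1/\tau'},
\qquad K_1(t;\ct):=\sup_{Q\in\ct}\frac{t_Q}{\sigma_Q},
\]
with $0/0:=0$. Set $[f]_{u,v}:=\fz$ if some $\mu_Q$ is infinite. Otherwise set
\[
[f]_{u,v}:=\begin{cases}
K_p(\mu;\cq)&\text{if } s>0\text{ or }p=1,\\[2pt]
K_{p/\rho}(\mu;\cq)^{1/\rho}+\max\limits_{(\ct,\psi)}K_p(\nu;\ct)&\text{if } s=0\text{ and }p\in(1,\fz).
\end{cases}
\]

\begin{definition}
If $s<0$, let $\cn^{s,b}_{p,q}(f):=0$. If $s\ge0$, let $\frac1r:=|\frac1p-\frac1q|$ and
\[
\cn^{s,b}_{p,q}(f):=\begin{cases}
[f]_{w,w}&\text{if } p=q<\fz,\\[2pt]
\sup\limits_{\alpha\in\Lambda_r}\,\inf\limits_{\lambda\in\Lambda_r}\,[f]_{w\lambda,\,w\alpha}&\text{if } p<q,\\[6pt]
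\sup\limits_{\lambda\in\Lambda_r}\,\inf\limits_{\alpha\in\Lambda_r}\,[f]_{w/\lambda,\,w/\alpha}&\text{if } q<p<\fz,\\[6pt]
\sup\limits_{J\in\zz_+}\big\|\{w_k\|S_kf\|_\fz\}_{k>J}\big\|_{\ell^q}\big\|\{w_j^{-1}\}_{j\le J}\big\|_{\ell^{q'}}&\text{if } p=\fz.
\end{cases}
\]
\end{definition}

\begin{theorem}\label{main}
Let $s,b\in\rr$ and $p,q\in[1,\fz]$. Then $f\in M(B^{s,b}_{p,q}(\rn))$ if and only if $f\in L^\fz(\rn)$ and both $\cn^{s,b}_{p,q}(f)$ and $\cn^{-s,-b}_{p',q'}(f)$ are finite. Moreover,
\[
\|f\|_{M(B^{s,b}_{p,q}(\rn))}\sim\|f\|_\fz+\cn^{s,b}_{p,q}(f)+\cn^{-s,-b}_{p',q'}(f).
\]
\end{theorem}

\begin{remark}
(i) If $s\ne0$, only one of the two quantities is present, and no wavelets are involved.

(ii) If $s=0$, $q=\fz$, and $p\in\{1,\fz\}$, the auxiliary sequences can be eliminated, and one recovers \cite[Theorems 3.3 and 3.14]{LSYY22}. For instance,
\[
\cn^{0,b}_{1,\fz}(f)=\sup_k\sum_{j<k}\frac{w_k}{w_j}\sup_{Q\in\cq_j}\fint_Q|S_kf|,\qquad
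\cn^{0,-b}_{\fz,1}(f)=\sup_l\sum_{k>l}\frac{w_l}{w_k}\|S_kf\|_\fz .
\]

(iii) The theorem contains the duality principle $M(B)=M(B^\sharp)$, which for $b=0$ is proved in \cite{LSYY24}.
\end{remark}

\subsection{Pointwise Multiplier Space of $B^{0,b}_{p,\fz}(\rn)$ for $p\in(1,\fz)$}

Here $w_k=(1+k)^b$. Define
\[
\|f\|_{\rm I}:=\sup_{l\in\zz_+}\inf_{\lambda\in\Lambda_p}\sup_{P\in\cq_l}
\Big[\sum_{k>l}\Big(\frac{w_l}{\lambda_kw_k}\Big)^{p'}\fint_P|S_kf|^{p'}\Big]^{1/p'}.
\]
If $p\le2$, let
\[
\|f\|_{\rm II}:=\sup_{k\in\nn}\Big[\sum_{j<k}\Big(\frac{w_k}{w_j}\Big)^p\sup_{Q\in\cq_j}\fint_Q|S_kf|^p\Big]^{1/p}.
\]
If $p>2$, let
\[
\|f\|_{\rm II}:=\sup_{k\in\nn}\inf_{\lambda\in\Lambda_p}\sup_{P\in\cq}
\Bigg\{\frac1{\int_P|S_kf|^p}\sum_{\substack{Q\in\cq,\ Q\subset P\\ j_Q<k}}|Q|
\Big[\Big(\frac{w_k}{\lambda_{j_Q}w_{j_Q}}\Big)^2\fint_Q|S_kf|^p\Big]^{\frac p{p-2}}\Bigg\}^{\frac{p-2}{2p}}.
\]
Finally, let
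\[
\|f\|_{\rm III}:=\max_{(\ct,\psi)}\sup_{k\in\nn}\inf_{\lambda\in\Lambda_p}\sup_{P\in\ct}
\Bigg\{\frac1{\int_P|S_kf|^p}\sum_{\substack{Q\in\ct,\ Q\subset P\\ j_Q<k}}|Q|
\Big|\frac{w_k}{\lambda_{j_Q}w_{j_Q}}\fint_Q|S_kf|^p\psi_Q\Big|^{p'}\Bigg\}^{\frac1{p'}}.
\]

\begin{theorem}\label{qinf}
Let $b\in\rr$ and $p\in(1,\fz)$. Then $f\in M(B^{0,b}_{p,\fz}(\rn))$ if and only if $f\in L^\fz(\rn)$ and
\[
\|f\|_\fz+\|f\|_{\rm I}+\|f\|_{\rm II}+\|f\|_{\rm III}<\fz.
\]
This sum is equivalent to $\|f\|_{M(B^{0,b}_{p,\fz}(\rn))}$.
\end{theorem}

\begin{remark}
Up to diagonal terms, $\|f\|_{\rm I}$ lies between the first necessary and the first sufficient quantity of \cite[Theorem 3.24]{LSYY22}. For $p\le2$, $\|f\|_{\rm II}$ is, again up to diagonal terms, the second necessary quantity of that theorem. The quantity $\|f\|_{\rm III}$ has no counterpart there.
\end{remark}

\subsection{Examples}

The first example shows that $\|f\|_{\rm III}$ cannot be dropped.

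\begin{theorem}\label{example}
Let $p\in(1,2]$ and $b=0$. For every $L\in\nn$ there is a function $f$ such that
\[
\|f\|_\fz+\|f\|_{\rm I}+\|f\|_{\rm II}\ls L^{1/p}\qquad\text{and}\qquad\|f\|_{M(B^0_{p,\fz}(\rn))}\gs L.
\]
\end{theorem}

The second concerns $\rn_+:=\{x\in\rn:\ x_n>0\}$. Sufficiency in the next statement is \cite[Theorem 3.26]{LSYY22}. Necessity, classical for $b=0$, is asked there for general $b$.

\begin{corollary}\label{half}
Let $s,b\in\rr$ and $p,q\in[1,\fz]$. Then $\one_{\rn_+}\in M(B^{s,b}_{p,q}(\rn))$ if and only if $1/p-1<s<1/p$.
\end{corollary}

\section{Proofs of Main Results in Section \ref{s3}}\label{s4}

From now on $f\in L^\fz(\rn)$ and $\cn:=\cn^{s,b}_{p,q}(f)$. For $s\ge0$ and $p<\fz$, we use the following finite list of \emph{basic operators} $a\mapsto\Gamma_k(a)$:
\begin{itemize}
\item if $s>0$ or $p=1$, the operator $H_k$ on $\cq$;
\item otherwise, the operator $G_k$ on $\cq$ and the operators $X_k$ of all wavelet systems.
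\end{itemize}

\subsection{A Two-Weight Inequality}

\begin{lemma}\label{two}
Let $s\ge0$ and $p<\fz$. Let $C$ be the least constant such that
\begin{equation}\label{tw}
\big\|\{v_k\|S_kf\,\Gamma_k(a)\|_p\}_k\big\|_{\ell^p}\le C\big\|\{u_j\|a_j\|_p\}_j\big\|_{\ell^p}
\end{equation}
for all basic operators and all $a$. Then $C\sim[f]_{u,v}$, with constants independent of $u$, $v$, and $f$.
\end{lemma}

\begin{proof}
Consider the measure $\mu:=\sum_kv_k^p|S_kf|^p\,dx\otimes\delta_k$ on $\rn\times\zz_+$ and the boxes $\widehat Q:=Q\times\{k:\ k>j_Q\}$. Then $\mu(\widehat Q)=\mu_Q$, and \eqref{tw} reads $\|\Gamma(a)\|_{L^p(\mu)}\le C\|a\|_{\ell^p(\sigma)}$. If $C<\fz$, testing $H$ or $G$ with one nonzero coefficient shows that every $\mu_Q$ is finite. So we may assume this. Boxes of measure zero are ignored.

For $\tau\in[1,\fz)$, the best constant in
\begin{equation}\label{carl}
\Big\|\sum_{Q\in\ct}c_Q\frac{t_Q}{\mu_Q}\one_{\widehat Q}\Big\|_{L^\tau(\mu)}\le C'\|c\|_{\ell^\tau(\sigma)}
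\end{equation}
is equivalent to $K_\tau(t;\ct)$. This is clear for $\tau=1$. For $\tau>1$, the dual inequality is
\[
\sum_Q\sigma_Q^{1-\tau'}t_Q^{\tau'}\Big|\frac1{\mu_Q}\int_{\widehat Q}h\,d\mu\Big|^{\tau'}\le (C')^{\tau'}\|h\|_{L^{\tau'}(\mu)}^{\tau'}.
\]
Any two boxes are nested or disjoint. By the dyadic Carleson embedding theorem (see \cite[Theorem 2.1]{LT15}), it therefore suffices to test the dual inequality on $h=\one_{\widehat P}$, keeping only the terms with $Q\subset P$. This proves the claim.

Since $H=\sum_Q|a_Q|\one_{\widehat Q}$ and $G^\rho=\sum_Q|a_Q|^\rho\one_{\widehat Q}$, the best constants for $H$ and $G$ are equivalent to $K_p(\mu;\cq)$ and $K_{p/\rho}(\mu;\cq)^{1/\rho}$, respectively. The bound for $G$ on $\cq$ implies the same bound on every lattice, because $a_j$ is always a step function on $\cq_j$.

It remains to treat $X=\sum_Qa_Q\psi_Q\one_{\widehat Q}$ for $p\in(1,\fz)$. Take $a$ supported on the subcubes of $P$ and integrate $X$ over $\widehat P$. After choosing the signs of the coefficients, \eqref{tw} gives $\sum_{Q\subset P}|a_Q|\nu_Q\le C\mu_P^{1/p'}\|a\|_{\ell^p(\sigma)}$. Hence $K_p(\nu;\ct)\le C$.

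For the converse, work on one box of level $0$; these boxes are disjoint and have finite measure. Let $\ee_j$ be the conditional expectation with respect to the $\sigma$-algebra generated by the boxes of level $j$ and the Borel subsets of $\{(x,k):\ k\le j\}$. These $\sigma$-algebras increase with $j$. Put
\[
\gamma_j(x,k):=g_j(x)\one_{k>j},\qquad \bar a_j(x,k):=|a_j(x)|\one_{k>j}.
\]
Then $X=\sum_j\gamma_j$ and $|\ee_j\gamma_j|=\sum_{Q\in\ct_j}|a_Q|\nu_Q\mu_Q^{-1}\one_{\widehat Q}$. By \eqref{carl},
\[
\Big\|\sum_j\ee_j\gamma_j\Big\|_{L^p(\mu)}\ls K_p(\nu;\ct)\|a\|_{\ell^p(\sigma)}.
\]
The Lipschitz bound for $\psi_Q$ gives $|\gamma_j-\ee_{j+i}\gamma_j|\ls2^{-i}\bar a_j$ for $i\ge0$. Thus
\[
\sum_j(\gamma_j-\ee_j\gamma_j)=\sum_{i\ge1}\sum_j(\ee_{j+i}-\ee_{j+i-1})\gamma_j.
\]
For fixed $i$, the inner sum consists of martingale differences bounded by a constant times $2^{-i}\bar a_j$. By Burkholder's square function inequality \cite{Bu66}, its norm is $\ls2^{-i}\|(\sum_j\bar a_j^2)^{1/2}\|_{L^p(\mu)}\le2^{-i}\|G\|_{L^p(\mu)}$. Summing over $i$ and using the bound for $G$ completes the proof.
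\end{proof}

\subsection{Sufficient Conditions}

Let $\cp$ be the least constant such that $\|\{S_kf\,S^{k-2}g\}\|_w\le\cp\|g\|_B$ for all $g\in B$.

\begin{lemma}\label{para}
If $\cp+\cp^\sharp<\fz$, then $f\in M(B)$ and $\|f\|_{M(B)}\ls\|f\|_\fz+\cp+\cp^\sharp$.
\end{lemma}

\begin{proof}
For $g\in B$, write
\[
(S^jf)S^jg=\sum_{k\le j}S^{k-2}f\,S_kg+\sum_{k\le j}S_kf\,S^{k-2}g+\sum_{\substack{k,l\le j\\|k-l|\le1}}S_kf\,S_lg.
\]
By (b), the first two sums converge in $\cs'(\rn)$ to elements of $B$ with norms $\ls(\|f\|_\fz+\cp)\|g\|_B$.

Let $h\in\cs(\rn)$ and $|k-l|\le1$. By comparing spectra, $\int S_kf\,S_lg\,h=\int S_kf\,S_lg\,S^{k+3}h$. Therefore
\[
\sum_{|k-l|\le1}\Big|\int S_kf\,S_lg\,h\Big|
\ls\|g\|_B\big\|\{w_k^{-1}\|S_kf\,S^{k+3}h\|_{p'}\}_k\big\|_{\ell^{q'}}
\ls(\cp^\sharp+\|f\|_\fz)\|g\|_B\|h\|_{B^\sharp}.
\]
So the third sum converges in $\cs'(\rn)$, and (d) bounds the norm of its limit.
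\end{proof}

\begin{proposition}\label{suff}
One has $\cp\ls\|f\|_\fz+\cn$.
\end{proposition}

\begin{proof}
If $s<0$, Young's inequality gives $\cp\ls\|f\|_\fz$.

Let $s\ge0$ and $p=\fz$. Then $\|S_kf\,S^{k-2}g\|_\fz\le\|S_kf\|_\fz\sum_{j<k}\|S_jg\|_\fz$. By Muckenhoupt's theorem \cite{Mu72} in its discrete form, the best constant in the Hardy inequality
\[
\Big\|\Big\{w_k\|S_kf\|_\fz\sum_{j<k}x_j\Big\}_k\Big\|_{\ell^q}\le C\|wx\|_{\ell^q}
\]
is equivalent to $\cn$. Hence $\cp\ls\cn$.

Now let $s\ge0$ and $p<\fz$. We claim that, for all basic operators,
\begin{equation}\label{basic}
\|\{S_kf\,\Gamma_k(a)\}\|_w\ls\cn\|a\|.
\end{equation}
Put $x_j:=w_j\|a_j\|_p$ and $y_k:=w_k\|S_kf\,\Gamma_k(a)\|_p$. For $p=q$, the claim is Lemma \ref{two}. For $p<q$, that lemma and H\"older's inequality give
\[
\|y\|_{\ell^q}=\sup_{\alpha\in\Lambda_r}\|\alpha y\|_{\ell^p}
\ls\sup_{\alpha}\inf_\lambda\,[f]_{w\lambda,w\alpha}\|\lambda x\|_{\ell^p}\le\cn\|x\|_{\ell^q}.
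\]
For $q<p$, choose $\lambda\in\Lambda_r$ with $\|x/\lambda\|_{\ell^p}\le2\|x\|_{\ell^q}$. Then
\[
\|y\|_{\ell^q}\le\inf_{\alpha\in\Lambda_r}\|y/\alpha\|_{\ell^p}\ls\cn\|x/\lambda\|_{\ell^p}\ls\cn\|x\|_{\ell^q}.
\]
This proves \eqref{basic}. By Fatou's lemma it extends to all complex $a$ with $\|a\|<\fz$.

Let $g\in B$. With $a_Q:=\sup_Q|S_{j_Q}g|$ we have $|S^{k-2}g|\le H_k$, and $\|a\|\ls\|g\|_B$ by (c). So \eqref{basic} for $H$ implies $\cp\ls\cn$. This covers the cases $s>0$ and $p=1$.

In the remaining case, expand $g$ into wavelets. For each wavelet system, \eqref{atom} gives
\[
\Big\|S^{k-2}\sum_jg_j-X_k\Big\|_p
\le\sum_{j<k}\sum_{l>k-2}\|S_lg_j\|_p+\sum_{j\ge k}\sum_{l\le k-2}\|S_lg_j\|_p
\ls\sum_j2^{-|j-k|}\|a_j\|_p .
\]
Now \eqref{basic}, \eqref{wav}, and Young's inequality yield $\cp\ls\cn+\|f\|_\fz$.
\end{proof}

\subsection{Necessary Conditions}

In this subsection $\|f\|_*<\fz$, and we prove that $\cn\ls\|f\|_*$.

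\subsubsection{Scalar estimates}

For positive smoothness one can test with positive functions. Convolve $(1+|x|)^{-n-1}$ with a nonzero, nonnegative Schwartz function whose spectrum lies in the unit ball. The result $\eta$ has its spectrum in the unit ball and satisfies $|\nabla\eta|\ls\eta\sim(1+|\cdot|)^{-n-1}$. Hence
\begin{equation}\label{eta}
|\eta(x+y)-\eta(x)|\ls|y|(1+|y|)^{n+1}\eta(x).
\end{equation}

\begin{lemma}\label{pos}
If $s>0$, then $\|\{S_kf\,H_k\}\|_w\ls\|f\|_*\|a\|$ on $\cq$.
\end{lemma}

\begin{proof}
Let $h_j:=\sum_{Q\in\cq_j}|a_Q|\eta(2^j(\cdot-x_Q))$ and $h:=\sum_jh_j$. Then $|a_j|\ls h_j$, $\|h_j\|_p\ls\|a_j\|_p$, and $h_j$ has its spectrum in $\{|\xi|\le2^j\}$. Since $s>0$, it follows that $\|h\|_B\ls\|a\|$.

For an integer $D\ge4$ to be chosen, let
\[
U_k:=\sum_{j\le k-D}h_j,\qquad x_k:=\|S_kf\,U_k\|_p,\qquad f_k:=\sum_{|l-k|\le1}S_lf.
\]
Comparing spectra gives $S_k(fU_k)=S_k(f_kU_k)$ and $S_kf=S_kf_k$. Thus
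\[
S_k(fU_k)(x)-S_kf(x)U_k(x)=\int\varphi_k(y)f_k(x-y)[U_k(x-y)-U_k(x)]\,dy.
\]
By \eqref{eta}, the bracket is at most a constant times $2^{k-D}|y|(1+2^k|y|)^{n+1}U_k(x-y)$ in modulus. So the $L^p$ norm of the integral is $\ls2^{-D}\|f_kU_k\|_p$. Since $U_{k-1}+h_{k-D}=U_k\le U_{k+1}$, we obtain
\[
x_k\le C2^{-D}(x_{k-1}+x_k+x_{k+1})+y_k,\qquad
y_k:=\|S_k(fh)\|_p+C\|f\|_\fz\sum_{j\ge k-D}\|a_j\|_p,
\]
with $C$ independent of $D$.

Let $\delta:=s+1$ and fix $D$ with $3C2^{\delta-D}\le1/2$. As $\{x_l\}$ is bounded, $\bar x_k:=\sup_l2^{-\delta|k-l|}x_l$ is finite. It satisfies $\bar x_k\le\frac12\bar x_k+\sup_l2^{-\delta|k-l|}y_l$. Young's inequality and \eqref{star} now give
\[
\|wx\|_{\ell^q}\ls\|wy\|_{\ell^q}\ls\|f\|_*\|a\|.
\]
Finally, $\|S_kf\,H_k\|_p\ls x_k+\|f\|_\fz\sum_{k-D<j<k}\|a_j\|_p$, and the lemma follows.
\end{proof}

The next proposition separates the two paraproducts when $s=0$.

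\begin{proposition}\label{max}
Let $s=0$, and let $\{\theta_Q\}_{Q\in\ct}$ be atoms with $\theta_Q$ vanishing outside $3Q$. Then
\[
\|\{S_kf\,X_k^*\}\|_w\ls\|f\|_*\|a\|.
\]
The constant depends on the atoms only through the bounds in their definition.
\end{proposition}

\begin{proof}
By \eqref{split}, the cubes $3Q$ split into $3^n$ lattices. So we may assume that $\theta_Q$ vanishes outside $Q$. Write $\ct=z+m\cq$ and $D:=1+2m\sqrt n$. Put
\[
\widetilde a_j(x):=\max\{|a_Q|:\ Q\in\ct_j,\ |x-x_Q|\le D2^{-j}\},\quad
A_k:=\max_{j\le k}\widetilde a_j,\quad R_k:=\sum_{j<k}2^{j-k}\widetilde a_j.
\]
Then $\|\widetilde a_j\|_p\ls\|a_j\|_p$, and hence $\|\{R_k\}\|_w\ls\|a\|$. Since $X_0^*=0$, only $k\ge1$ matters.

{\bf Step 1.} \emph{Local means.} Let $\kappa$ be the Laplacian of a nonzero, nonnegative function in $C_{\rm c}^\fz(B(0,1/2))$, and let $\kappa_k:=2^{kn}\kappa(2^k\cdot)$. Then $\int\kappa=0$, and $\cf\kappa$ has no zeros on $\{1/2\le|\xi|\le3/2\}$. Hence $\varphi_k=\zeta_k*\kappa_k$, where $\zeta_k=2^{kn}\zeta(2^k\cdot)$ and $\zeta\in\cs(\rn)$. Also $\|\kappa_k*S_lU\|_p\ls2^{-|k-l|}\|S_lU\|_p$, so that $\|\{\kappa_k*U\}\|_w\ls\|U\|_B$.

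For independent random signs $\varepsilon_i$ and numbers $z_i$, one has $\max_i|z_i|\le\ee|\sum_i\varepsilon_iz_i|$. Together with \eqref{star}, this shows that any finite family $\{g^i\}$ in $C^1_{\rm c}(\rn)$ satisfies
\begin{equation}\label{diag}
\Big\|\Big\{\max_i|\kappa_k*(fg^i)|\Big\}\Big\|_w\ls\|f\|_*\max_{\varepsilon_i=\pm1}\Big\|\sum_i\varepsilon_ig^i\Big\|_B .
\end{equation}
Choose $\chi\in C^\fz_{\rm c}(\rn)$ with $\int\chi=0$ and $\chi=1$ on $B(0,D+1)$. Apply \eqref{diag} to the functions $g^Q:=a_Q\chi(2^{j_Q}(\cdot-x_Q))$. If $j_Q\le k$ and $|x-x_Q|\le D2^{-j_Q}$, then $\kappa_k*(fg^Q)(x)=a_Q\,\kappa_k*f(x)$. Thus
\begin{equation}\label{sup}
\|\{(\kappa_k*f)A_k\}\|_w\ls\|f\|_*\|a\|.
\end{equation}

{\bf Step 2.} \emph{Level sets.} For $Q\in\ct$, let $V_Q:=\max_{P\in\ct,\,P\supset Q}|X_{j_P}(x_P)|$. Put $V_j(x):=V_{Q_j(x)}$, which is nondecreasing in $j$ and vanishes for $j=0$. For $i\in\zz$, let
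\[
g^i:=\sum_{\{Q:\ 2^{i-3}<V_Q\le2^{i-1}\}}a_Q\theta_Q .
\]
Each cube occurs in at most two of these sums. So the right-hand side of \eqref{diag} is $\ls\|f\|_*\|a\|$ for this family.

Fix $x$ and $k$. There is a constant $C_0$ such that, with $\epsilon:=C_0A_k(x)$,
\begin{equation}\label{osc}
|g_j(x)|\le\epsilon\quad\text{and}\quad|X_j(x_{Q_j(y)})-X_j(x)|\le\epsilon\qquad\text{for }j\le k,\ |y-x|\le2^{-k}.
\end{equation}
Indeed, every $Q\in\ct_l$ with $l<j$ that meets the segment from $x$ to $x_{Q_j(y)}$ satisfies $|x-x_Q|\le D2^{-l}$. So $|\nabla X_j|\ls2^jA_k(x)$ on this segment, whose length is at most $D2^{-j}$.

Suppose that $X_k^*(x)>32\epsilon$, and choose $i$ with $2^i<X_k^*(x)\le2^{i+1}$. Then $\epsilon<2^{i-4}$, and \eqref{osc} gives $V_k(y)>2^{i-1}$ for $|y-x|\le2^{-k}$. Hence no cube of level at least $k$ that meets $B(x,2^{-k})$ occurs in $g^i$. It follows that $|\nabla g^i|\ls2^kR_k(x)$ on this ball, and so
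\begin{equation}\label{freeze}
|\kappa_k*(fg^i)(x)-g^i(x)\,\kappa_k*f(x)|\ls\|f\|_\fz R_k(x).
\end{equation}
Let $j_1$ and $j_2$ be the least indices $j$ for which $V_j(x)$ exceeds $2^{i-3}$ and $2^{i-1}$, respectively. Then $1\le j_1\le j_2\le k$ and $g^i(x)=X_{j_2}(x)-X_{j_1}(x)$. By \eqref{osc},
\[
|X_{j_2}(x)|>2^{i-1}-\epsilon,\qquad |X_{j_1}(x)|\le|X_{j_1-1}(x)|+\epsilon\le2^{i-3}+2\epsilon .
\]
Thus $|g^i(x)|\ge3\cdot2^{i-4}\gs X^*_k(x)$.

Combining this with \eqref{freeze} and with the trivial case $X_k^*(x)\le32\epsilon$, we find that everywhere
\[
|\kappa_k*f|X_k^*\ls|\kappa_k*f|A_k+\max_i|\kappa_k*(fg^i)|+\|f\|_\fz R_k.
\]
By \eqref{diag} and \eqref{sup}, $\|\{(\kappa_k*f)X_k^*\}\|_w\ls\|f\|_*\|a\|$.

{\bf Step 3.} \emph{Return to $S_kf$.} By \eqref{atom}, $\|X_k^*(\cdot+y)-X_k^*\|_p\ls|y|\sum_{j<k}2^j\|a_j\|_p$. Therefore
\[
\|S_kf\,X_k^*\|_p\le\int|\zeta_k(y)|\,\|(\kappa_k*f)X_k^*(\cdot+y)\|_p\,dy
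\ls\|(\kappa_k*f)X_k^*\|_p+\|f\|_\fz\sum_{j<k}2^{j-k}\|a_j\|_p .
\]
Step 2 and Young's inequality finish the proof.
\end{proof}

\begin{lemma}\label{sq}
If $s=0$, then $\|\{S_kf\,G_k\}\|_w\ls\|f\|_*\|a\|$ on every lattice.
\end{lemma}

\begin{proof}
It suffices to consider $\cq$. Take atoms that equal $1$ on $Q$ and vanish outside $3Q$, and multiply the $a_Q$ by independent random signs. Proposition \ref{max} and Khintchine's inequality give
\begin{equation}\label{kh}
\Big\|\Big\{S_kf\Big(\sum_{j<k}|a_j|^2\Big)^{1/2}\Big\}\Big\|_w\ls\|f\|_*\|a\|.
\end{equation}
This is the assertion for $p\ge2$.

For $p<2$ we thin out $a$ at random. Let $F_Q:=\sum_{P\supset Q}|a_P|^p$ and, if $a_Q\ne0$, let $\pi_Q:=|a_Q|^p/F_Q\le1$. List the cubes of level $j$ with $a_Q\ne0$ in order of nonincreasing $F_Q$. Assign to them consecutive half-open intervals of lengths $\pi_Q$, starting at $0$. Let $t_j$ be independent and uniformly distributed in $[0,1)$. Select $Q\in\cq_j$ if its interval meets $t_j+\zz_+$; this happens with probability $\pi_Q$. Put $c_Q:=F_Q^{1/p}$ if $Q$ is selected, and $c_Q:=0$ otherwise.

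The sum of a nonincreasing, nonnegative function over $t_j+\zz_+$ is at most its maximum plus its integral. Hence, for every outcome,
\[
\|c_j\|_p^p\le2^{-jn}\Big(\max_{Q\in\cq_j}F_Q+\sum_{Q\in\cq_j}|a_Q|^p\Big)\le2\sum_{l\le j}2^{(l-j)n}\|a_l\|_p^p.
\]
By Young's inequality, $\|c\|\ls\|a\|$.

Fix $x$ and $k$ with $F:=G_k(x)^p>0$. Consider the cubes $Q\ni x$ with $j_Q<k$ and $F_Q>F/2$. Their numbers $|a_Q|^p$ add up to at least $F/2$, and $F_Q\le F$. So their probabilities $\pi_Q$ add up to at least $1/2$. They have different levels, and thus at least one of them is selected with probability at least $1-e^{-1/2}$. Hence $G_k(x)\ls\ee\max_{j<k}|c_j(x)|$. Apply \eqref{kh} to $c$ and take the expectation.
\end{proof}

\subsubsection{Vector-valued estimates and factorization}

\begin{lemma}\label{vec}
Let $s\ge0$ and $p<\fz$. For every basic operator and all $a^1,\ldots,a^M$,
\[
\Big\|\Big\{S_kf\Big(\sum_i|\Gamma_k(a^i)|^p\Big)^{1/p}\Big\}\Big\|_w
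\ls\|f\|_*\Big\|\Big\{\Big(\sum_i|a^i_j|^p\Big)^{1/p}\Big\}\Big\|_w ,
\]
with a constant independent of $M$.
\end{lemma}

\begin{proof}
Regard $a_Q:=(a_Q^i)_i$ as a vector in the real space $\ell^p_M$, whose norm we denote by $|\cdot|$. For $H$ and $G$, the assertion follows from Minkowski's inequality and Lemmas \ref{pos} and \ref{sq}, applied to $\{|a_Q|\}$. Note that $H=G$ if $p=1$.

Now let $s=0$ and $p\in(1,\fz)$, and fix a wavelet system. Form $g_j$, $X_k$, $X_k^*$, and $G_k$ with the vector coefficients. The function $\Phi(\xi):=|\xi|^\rho$ is $C^1$. Its gradient satisfies
\[
\|\nabla\Phi(\xi)\|_{\ell^{p'}}=\rho|\xi|^{\rho-1},\qquad
\|\nabla\Phi(\xi)-\nabla\Phi(\xi')\|_{\ell^{p'}}\ls|\xi-\xi'|^{\rho-1},
\]
uniformly in $M$. For $p\le2$, the second bound holds coordinate by coordinate. For $p>2$, it follows from $0\le D^2\Phi(\xi)[h,h]\le2(p-1)|h|^2$ for $\xi\ne0$.

Let $Z_Q:=X_{j_Q}(x_Q)$, $V_Q:=\max_{P\supset Q}|Z_P|$, and $V_j(x):=V_{Q_j(x)}$. Define scalars
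\[
c_Q:=V_Q^{1-\rho}\langle\nabla\Phi(Z_Q),a_Q\rangle,
\]
with $c_Q:=0$ if $V_Q=0$. Then $|c_Q|\le\rho|a_Q|$. Let $Y_k$ and $Y_k^*$ be the functions $X_k$ and $X_k^*$ formed with the coefficients $c$.

For $x\in Q\in\ct_j$, we have
\[
|X_j(x)-Z_Q|\ls d_j(x):=\sum_{l<j}2^{l-j}|a_l(x)|,\qquad\text{and}\qquad\sum_{j\le k}d_j^\rho\ls G_k^\rho .
\]
In particular, $V_k\ls X_k^*+G_k$. Expand $\Phi$ at $X_j(x)$, and then replace $\nabla\Phi(X_j(x))$ by $\nabla\Phi(Z_Q)$. This gives
\[
|X_{j+1}|^\rho-|X_j|^\rho\le V_j^{\rho-1}(Y_{j+1}-Y_j)+C\big(|a_j|^\rho+d_j^{\rho-1}|a_j|\big).
\]
Sum over $j<l$, where $l\le k$, and use summation by parts. Since $V_j$ is nondecreasing, we obtain
\[
(X_k^*)^\rho\ls V_k^{\rho-1}Y_k^*+G_k^\rho\ls(X_k^*+G_k)^{\rho-1}Y_k^*+G_k^\rho .
\]
Hence $X_k^*\ls Y_k^*+G_k$ pointwise. Apply Proposition \ref{max} to $c$ and Lemma \ref{sq} to $\{|a_Q|\}$.
\end{proof}

We now carry out the factorization argument of Maurey and Rubio de Francia. It rests on Ky Fan's lemma \cite[Lemma 9.10]{DJT}: \emph{if each member of a convex set of continuous convex functions on a compact convex set takes a nonpositive value, then there is a point at which all of them are nonpositive.}

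\begin{lemma}\label{fact}
Let $s\ge0$, $p<\fz$, and $\frac1r=|\frac1p-\frac1q|$.
\begin{enumerate}
\item[\rm(i)] If $p<q$, then for every nonnegative $\alpha$ with $\|\alpha\|_{\ell^r}\le1$ there is $\lambda\in\Lambda_r$ such that $[f]_{w\lambda,w\alpha}\ls\|f\|_*$.
\item[\rm(ii)] If $q<p$, then for every $\lambda\in\Lambda_r$ there is $\alpha\in\Lambda_r$ such that $[f]_{w/\lambda,w/\alpha}\ls\|f\|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L\in\nn$. For a basic operator $\Gamma$ and coefficients $a$, let
\[
x_j:=w_j\|a_j\|_p,\qquad y_k:=w_k\|S_kf\,\Gamma_k(a)\|_p\one_{k\le L}.
\]
Take finitely many such pairs $(x^i,y^i)$ and numbers $c_i\ge0$. Put $\bar x:=(\sum_ic_i(x^i)^p)^{1/p}$ and $\bar y:=(\sum_ic_i(y^i)^p)^{1/p}$. Group the pairs according to $\Gamma$ and apply Lemma \ref{vec} to the coefficients $c_i^{1/p}a^i$. This gives
\begin{equation}\label{bar}
\|\bar y\|_{\ell^q}\le C_1\|\bar x\|_{\ell^q},\qquad\text{where }C_1\ls\|f\|_*.
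\end{equation}

Let $\Sigma$ be the set of nonnegative sequences $t$ with $\sum_jt_j\le1$. It is convex, and compact in the product topology. For $t\in\Sigma$, put $\beta(t)_j:=[(t_j+2^{-j-1})/2]^{1/r}$. Then $\beta(t)\in\Lambda_r$ and $t^{1/r}\le2\beta(t)$. In the cases (i) and (ii), respectively, consider the functions
\[
t\mapsto\|\alpha y\|_{\ell^p}^p-(2C_1)^p\|\beta(t)x\|_{\ell^p}^p,\qquad
t\mapsto\|y/\beta(t)\|_{\ell^p}^p-(2C_1)^p\|x/\lambda\|_{\ell^p}^p .
\]
They are continuous. They are also convex; in case (i) this uses $p\le r$. A convex combination of them has the same form, with $\bar x,\bar y$ in place of $x,y$.

Such a combination takes a nonpositive value. In case (i), choose $t$ with $\|t^{1/r}\bar x\|_{\ell^p}=\|\bar x\|_{\ell^q}$, and use \eqref{bar} and $\|\alpha\bar y\|_{\ell^p}\le\|\bar y\|_{\ell^q}$. In case (ii), choose $t_k:=\bar y_k^q/\|\bar y\|_{\ell^q}^q$ (any $t$ if $\bar y=0$). Then
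\[
\|\bar y/\beta(t)\|_{\ell^p}\le2\|\bar y\|_{\ell^q}\le2C_1\|\bar x/\lambda\|_{\ell^p}.
\]

By Ky Fan's lemma, the set of $t$ at which all these functions are nonpositive is nonempty. It is compact and decreases with $L$, so one $t$ works for all $L$. Take $\lambda:=\beta(t)$ in case (i) and $\alpha:=\beta(t)$ in case (ii), and apply Lemma \ref{two}.
\end{proof}

\begin{proposition}\label{nec}
One has $\cn\ls\|f\|_*$.
\end{proposition}

\begin{proof}
We may assume that $s\ge0$. If $p=q<\fz$, use Lemmas \ref{vec} and \ref{two}. If $p<\fz$ and $p\ne q$, use Lemma \ref{fact}.

Let $p=\fz$ and $y_k:=w_k\|S_kf\|_\fz$. Apply Lemma \ref{pos} or Lemma \ref{sq} with $a_J\equiv1$ and $a_j=0$ for $j\ne J$; this is allowed by Fatou's lemma. We get
\begin{equation}\label{single}
\|\{y_k\}_{k>J}\|_{\ell^q}\ls w_J\|f\|_*,\qquad J\in\zz_+ .
\end{equation}
This proves the assertion if $q=1$ or $1/w\in\ell^{q'}$. There remains the case $s=0$, $q>1$, and $bq'\le1$.

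Let $W(J):=\sum_{j\le J}w_j^{-q'}$. For $J\ge2$, it is comparable to $J^{1-bq'}$ if $bq'<1$, and to $\log J$ if $bq'=1$. Fix a large $J$. For $J<k\le J^2$, choose points $z_k$ with $|S_kf(z_k)|\ge\|S_kf\|_\fz/2$.

For $Q\in\cq$, let $Q'$ be a child of $Q$ containing the fewest of these points, counted with multiplicity. Let $\theta_Q:=\eta_Q-\eta'_Q$, where $\eta_Q\ge\one_Q$ is a smooth bump supported in $3Q$, and $\eta'_Q\ge0$ is a smooth bump supported in $Q'$ with the same integral. These atoms have uniform bounds. Put $a_Q:=w_{j_Q}^{-q'}$ if $j_Q\le J$ and $Q$ contains one of the points, and $a_Q:=0$ otherwise. Then $\|a\|\le W(J)^{1/q}$.

Fix $k\in(J,J^2]$, and let $I$ be the set of levels $j\le J$ for which $z_k\in Q_j(z_k)'$. At each such level, the number of points in the cube containing $z_k$ is at least halved. So $\#I\le2\log_2J$, and $\sum_{j\in I}w_j^{-q'}=o(W(J))$ as $J\to\fz$, uniformly in $I$. Hence, for $J\ge J_0$,
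\[
X_k(z_k)\ge W(J)-C\sum_{j\in I}w_j^{-q'}\ge\tfrac12W(J).
\]
Proposition \ref{max} now gives
\[
W(J)^{1/q'}\|\{y_k\}_{J<k\le J^2}\|_{\ell^q}\ls\|f\|_*.
\]
Apply this with $J^{2^i}$ in place of $J$ and sum over $i\in\zz_+$, using $W(J^{2^i})\gs2^iW(J)$. We obtain $W(J)^{1/q'}\|\{y_k\}_{k>J}\|_{\ell^q}\ls\|f\|_*$ for $J\ge J_0$. For $J<J_0$, this follows from \eqref{single}.
\end{proof}

\subsection{Proofs of the Characterizations}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in M(B)$. By \eqref{star}, the symmetry of $\|f\|_*$, and Proposition \ref{nec} for both sets of parameters,
\[
\|f\|_\fz+\cn+\cn^\sharp\ls\|f\|_*\ls\|f\|_{M(B)}.
\]
The converse follows from Lemma \ref{para} and Proposition \ref{suff}, again applied to both sets of parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qinf}]
Here $r=p$ for both $B$ and $B^\sharp$. Let $\mathbf e_k$ be the $k$-th unit sequence, and put
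\[
\cn_0:=\sup_k\inf_{\lambda\in\Lambda_p}[f]_{w\lambda,w\mathbf e_k}.
\]
Lemma \ref{fact}(i) gives $\cn_0\ls\|f\|_*$. Since $\|y\|_{\ell^\fz}=\sup_k\|\mathbf e_ky\|_{\ell^p}$, the proof of Proposition \ref{suff} gives $\cp\ls\|f\|_\fz+\cn_0$.

The finitely many terms of $[f]_{w\lambda,w\mathbf e_k}$ are nonincreasing and homogeneous in $\lambda$. The termwise maximum of finitely many elements of $\Lambda_p$ lies in a fixed multiple of $\Lambda_p$. So, up to a constant, the infimum may be taken in each term separately. Writing out the terms gives $\cn_0\sim\|f\|_{\rm II}+\|f\|_{\rm III}$. For $p\le2$, we use here that $\inf_{\lambda\in\Lambda_p}\sup_jx_j/\lambda_j=\|x\|_{\ell^p}$.

Next, apply Lemma \ref{fact}(ii) to $B^\sharp=B^{0,-b}_{p',1}(\rn)$, choosing $\lambda$ with $\lambda_l\ge1/2$. Test the resulting inequality \eqref{tw} for $G$ with one nonzero coefficient $a_P$, where $P\in\cq_l$. This gives $\|f\|_{\rm I}\ls\|f\|_*$.

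Conversely, H\"older's inequality gives, for every $l$,
\[
\sum_{k>l}w_k^{-1}\|S_kf\,a_l\|_{p'}\le\|f\|_{\rm I}\,w_l^{-1}\|a_l\|_{p'} .
\]
Summing over $l$, we obtain \eqref{basic} for $H$ with the parameters of $B^\sharp$, and with $\|f\|_{\rm I}$ in place of $\cn$. As in the proof of Proposition \ref{suff}, this implies $\cp^\sharp\ls\|f\|_{\rm I}$. Lemma \ref{para} and \eqref{star} complete the proof.
\end{proof}

\subsection{Proofs Connected with the Examples}

\begin{proof}[Proof of Theorem \ref{example}]
Let $\delta:=4^{-n}$ and $n_i:=\delta^{i-L}$ for $1\le i\le L$. For $Q\in\cq_j$, let $Q^+:=x_Q+2^{-j}[\frac14,\frac12)^n$. Choose atoms $\theta_Q$ that vanish outside $Q$ and equal $1$ on $Q^+$.

Start with $\Omega_0:=[0,1)^n$ and $l_0:=0$. Suppose that $\Omega_{i-1}$ is a union of cubes of $\cq_{l_{i-1}}$. Divide each of them into $n_i$ congruent dyadic cubes, numbered $e=1,\ldots,n_i$. Divide the $e$-th one into dyadic cubes of level $l_{i-1}+2(L-i)+e$. Let $\mathcal G_i$ be the family of all cubes so obtained, and put
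\[
\Omega_i:=\bigcup_{Q\in\mathcal G_i}Q^+,\qquad l_i:=l_{i-1}+2(L-i)+n_i+2 .
\]
Then $|\Omega_i|=\delta^i$ and $l_i-l_{i-1}\ls n_i$. The set $\Omega_L$ fills the proportion $1/n_i$ of every cube of $\cq_{l_i}$ contained in $\Omega_i$. Therefore
\[
m_j:=\sup_{Q\in\cq_j}\frac{|Q\cap\Omega_L|}{|Q|}\le\frac1{n_i}\quad\text{for }j\le l_i,
\qquad\text{and so}\qquad\sum_{j\le l_L+2}m_j\ls L.
\]

With $\eta$ as in \eqref{eta}, $l:=l_L$, and $k:=l+3$, define
\[
f(x):=\exp\big(7\cdot2^l\sqrt{-1}\,x_1\big)\,\big[2^{ln}\eta(2^l\cdot)*\one_{\Omega_L}\big](x).
\]
Its spectrum lies in $\{\frac342^k\le|\xi|\le2^k\}$. Thus $S_kf=f$, and $S_jf=0$ for $j\ne k$. Moreover, $|f|\ls1$ everywhere, $|f|\gs1$ on $\Omega_L$, and $\fint_Q|f|^p\ls\fint_Q|f|\ls m_j$ for $Q\in\cq_j$. It follows that $\|f\|_\fz+\|f\|_{\rm I}\ls1$ and $\|f\|_{\rm II}\ls L^{1/p}$.

Let $a_Q:=1$ for $Q\in\bigcup_i\mathcal G_i$, and $a_Q:=0$ otherwise. Each level occurs in at most one $\mathcal G_i$, and then $\|a_j\|_p^p=\delta^{i-1}/n_i=\delta^{L-1}$. So $\|a\|\ls\delta^{L/p}$. On the other hand, $X_k=L$ on $\Omega_L$, so $\|S_kf\,X_k\|_p\gs L\delta^{L/p}$. Proposition \ref{max} and \eqref{star} give the lower bound.
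\end{proof}

\begin{proof}[Proof of Corollary \ref{half}]
Only necessity has to be shown. Since $M(B)=M(B^\sharp)$, and $s\le1/p-1$ means $-s\ge1/p'$, it suffices to exclude $s\ge1/p$.

Let $f:=\one_{\rn_+}$. By scaling, $S_kf(x)=\Theta(2^kx_n)$ for $k\ge1$, where $\Theta$ is continuous. It is not identically zero, because the Fourier transform of $\Theta'$ is a nonzero multiple of $t\mapsto\phi_1(0,\ldots,0,2t)$.

If $p=\fz$, then $\|S_kf\|_\fz$ is a positive constant, and hence $\cn=\fz$ for all $s\ge0$.

Let $p<\fz$ and $E_j:=[0,1)^{n-1}\times[-2^{-j},2^{-j})$. There is $D$ such that $\|S_kf\|_{L^p(E_j)}\gs2^{-k/p}$ for $k\ge j+D$. Suppose that $f\in M(B)$. If $s>1/p$, then Lemma \ref{pos} with the single level $a_0=\one_{E_0}$ shows that $w_k2^{-k/p}$ is bounded, which is false.

If $s=1/p$, take $J\ge D$, and let $a_j:=(1+j)^{-b}\one_{E_j}$ for $J\le j<2J$ and $a_j:=0$ otherwise. Then $\|a\|\sim J^{1/q}$. For $3J\le k<4J$, we have $H_k\gs J^{1-b}$ on $E_{2J}$, and so $w_k\|S_kf\,H_k\|_p\gs J$. Lemma \ref{pos} gives $J\ls\|f\|_*$ for all large $J$, a contradiction.
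\end{proof}

\begin{thebibliography}{99}

\bibitem{BS15} M. Beiglb\"ock and P. Siorpaes, Pathwise versions of the Burkholder--Davis--Gundy inequality, Bernoulli 21 (2015), 360--373.

\bibitem{Bu66} D. L. Burkholder, Martingale transforms, Ann. Math. Statist. 37 (1966), 1494--1504.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, Absolutely Summing Operators, Cambridge University Press, 1995.

\bibitem{GR85} J. Garc\'ia-Cuerva and J. L. Rubio de Francia, Weighted Norm Inequalities and Related Topics, North-Holland, 1985.

\bibitem{KeSa} R. Kerman and E. Sawyer, The trace inequality and eigenvalue estimates for Schr\"odinger operators, Ann. Inst. Fourier 36 (1986), 207--228.

\bibitem{KS02} H. Koch and W. Sickel, Pointwise multipliers of Besov spaces of smoothness zero and spaces of continuous functions, Rev. Mat. Iberoam. 18 (2002), 587--626.

\bibitem{LT15} J. Lai and S. Treil, Two weight $L^p$ estimates for paraproducts in non-homogeneous settings, arXiv:1507.05570.

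\bibitem{LN19} A. K. Lerner and F. Nazarov, Intuitive dyadic calculus: the basics, Expo. Math. 37 (2019), 225--265.

\bibitem{LSYY24} Y. Li, W. Sickel, D. Yang and W. Yuan, Characterizations of pointwise multipliers of Besov spaces in endpoint cases with an application to the duality principle, J. Funct. Anal. 286 (2024), 110198.

\bibitem{LSYY22} Z. Li, W. Sickel, D. Yang and W. Yuan, Pointwise multipliers for Besov spaces $B^{0,b}_{p,\infty}(\rn)$ with only logarithmic smoothness, arXiv:2210.14073.

\bibitem{Ma74} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$, Ast\'erisque 11 (1974).

\bibitem{MS09} V. G. Maz'ya and T. O. Shaposhnikova, Theory of Sobolev Multipliers, Springer, 2009.

\bibitem{Mu72} B. Muckenhoupt, Hardy's inequality with weights, Studia Math. 44 (1972), 31--38.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, The Bellman functions and two-weight inequalities for Haar multipliers, J. Amer. Math. Soc. 12 (1999), 909--928.

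\bibitem{Ne92} Yu. V. Netrusov, Theorems on traces and multipliers for functions in Lizorkin--Triebel spaces, Zap. Nauchn. Sem. POMI 200 (1992), 132--138.

\bibitem{NS18} V. K. Nguyen and W. Sickel, On a problem of Jaak Peetre concerning pointwise multipliers of Besov spaces, Studia Math. 243 (2018), 207--231.

\bibitem{Pe76} J. Peetre, New Thoughts on Besov Spaces, Duke University, 1976.

\bibitem{Si99} W. Sickel, On pointwise multipliers for $F^s_{p,q}(\rn)$ in case $\sigma_{p,q}<s<n/p$, Ann. Mat. Pura Appl. (4) 176 (1999), 209--250.

\bibitem{Tr08} H. Triebel, Function Spaces and Wavelets on Domains, European Mathematical Society, 2008.

\end{thebibliography}

\end{document}
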